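\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dP}{\mathrm{P}}
\newcommand{\dQ}{\mathrm{Q}}
\newcommand{\tP}{\tilde{\mathrm{P}}}
\newcommand{\hP}{\hat{\mathrm{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\bar{A}}
\newcommand{\bB}{\bar{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\unif}{\mathrm{P}_{\mathtt{unif}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{protocol}{Protocol}

\begin{document}

\title{Secret Key Agreement: Capacity May Require Infinitely Many Rounds}
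\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the secret key capacity of a finite memoryless source need not be attained by any finite number of rounds of public discussion. We exhibit a source, with $24$ symbols for each party and $44$ for the eavesdropper, whose capacity is $2$ bits and whose capacity with $r$ messages of unrestricted length is $2-\Theta(r^{-4})$. The bounds are nonasymptotic. For fixed reliability and secrecy parameters with sum below one, the longest key obtainable from $n$ observations with $r$ messages falls short of $2n$ bits by $\Theta(n/r^4)$, up to an additive constant. In particular, $\Theta(n^{1/8})$ messages are necessary and sufficient to come within $\sqrt n$ bits of $2n$. These results follow from a reduction, valid for a class of sources, that bounds the loss due to limited interaction from both sides by a problem about a single observation. The converse part of the reduction keeps track of the number of messages and covers arbitrary block codes.
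\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

Two parties observe $n$ {\it independent and identically distributed} (IID) copies of finite-valued {\it random variables} (RVs) $X$ and $Y$, and an eavesdropper observes the corresponding copies of $Z$. The parties take turns sending public messages of any length. They must end up with a common key about which the eavesdropper knows almost nothing. Is the best key rate always reached after finitely many turns?

Let $C$ be the {\it secret key capacity}, introduced by Maurer \cite{Mau93} and by Ahlswede and Csisz\'ar \cite{AhlCsi93}, and let $C_r$ be the largest rate achievable with $r$ messages. When $X$, $Y$, $Z$ form a Markov chain, $C_1=C=I(X\wedge Y\mid Z)$. For these sources Hayashi, Tyagi, and Watanabe \cite{HTW} found the second-order term of the key length, using a protocol whose number of rounds grows with $n$, and they asked whether interaction is necessary. At most $O(\sqrt n)$ bits are at stake in that setting. Without the Markov condition, interaction can raise the rate itself \cite{Mau93,CFH15}, and the lower bound of Gohari and Anantharam \cite{GohAna10} is a supremum over an unbounded number of auxiliary RVs, one for each message. On the other hand, Orlitsky and Wigderson showed that $C>0$ implies $C_2>0$ \cite{OrlWig93} (see \cite{GGK20} for a proof).

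Separations involving many rounds have been proved for related tasks. Chitambar and Hsieh \cite{ChiHsi17} gave, for each $r$, a distribution one copy of which can be turned exactly into a secret bit with $r$ messages and no fewer. Bafna {\it et al.} \cite{BGGS19} and Golowich and Sudan \cite{GolSud20} obtained separations when the length of the discussion is limited. In these works the source changes with $r$. A fixed problem that needs infinitely many messages is known in function computation \cite{MaIsh13,BGPW13}. There the communication is itself the cost, and a single-letter formula is available for every $r$. No such formula is known for $C_r$, and the survey \cite{STW20} points to the lack of a converse for secret keys that depends on the number of rounds.

In this paper we answer the opening question in the negative. We give one explicit source for which
\[
C=2\qquad\text{and}\qquad C_r=2-\Theta(r^{-4}).
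\]
More precisely, let $S^{(r)}_{\ep,\delta}(n)$ be the largest length of a key with error probability $\ep$ and secrecy parameter $\delta$ that can be generated from $n$ observations with $r$ messages. For our source there is an absolute constant $c>0$ such that, for all $n\ge1$, $r\ge 3$, $\delta>0$, and $\ep+\delta<1$,
\[
2n-\frac{n}{(r-2)^4}-2\log\frac1\delta\;\le\; S^{(r)}_{\ep,\delta}(n)\;\le\;2n-\frac{c\,n}{r^4}+4\log\frac{2}{1-\ep-\delta}.
\]
Thus every scheme with a bounded number of messages loses rate, whatever its block length and even if it tolerates a large error.

Behind this result is a general reduction. Consider two parties who hold single independent symbols $A$ and $B$ and who want to steer the public posterior of $(A,B)$ into a prescribed target set. Let $\kappa_r$ be the least mean squared violation of the equations of the target that they can achieve with $r$ messages. From any such problem we build a source for which $2-C_r$ is at least a constant times $\kappa_r$ and at most $\kappa_{r-1}/2$. The source offers two bits per observation. One bit is locked, and a party can unlock it by announcing a private bit. The other bit is shared from the start, but the eavesdropper's observation is so arranged that the announcement leaks it unless the posterior of $(A,B)$ lies in the target. We then choose a target that can be reached only in the limit of ever smaller alternating moves.

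The main difficulty is the converse. A block protocol can hash across observations, and it can encrypt its messages with key bits obtained earlier. We show that neither helps by more than a constant factor. To do so we reveal randomly chosen parts of the other observations, which turns a good block protocol into an almost valid protocol for one observation, with the same number of messages and an error that does not grow with that number. The argument combines the change of measure method of Tyagi and Watanabe \cite{TyaWat20} with the idea of removing dependence by conditioning, as in wringing \cite{Due81,Ahl82} and pinning \cite{Mon08}. The lock is the box of Popescu and Rohrlich \cite{PopRoh94}. The posteriors form a bi-martingale in the sense of Aumann and Hart \cite{AumHar86}, and our analysis of the target is modeled on that of the AND function in \cite{MaIsh13,BGPW13}.

Section~\ref{s:model} defines secret keys and our class of sources. Section~\ref{s:upper} proves the upper bound, and Section~\ref{s:protocol} gives the protocol. The two are applied to the explicit source in Section~\ref{s:capacity} and to finite block lengths in Section~\ref{s:finite}. We end with a discussion of what remains open.

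%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Secret keys and a class of sources}\label{s:model}

Logarithms are to the base $2$, and $\|\dP-\dQ\|=\frac12\sum_\omega|\dP(\omega)-\dQ(\omega)|$. For a probability mass function (pmf) $\mu$ and a function $\phi$, we write $\mu(\phi)$ for the mean of $\phi$ under $\mu$.

The parties observe $X^n$ and $Y^n$ and have local randomness $R_x$ and $R_y$, independent of each other and of the source. In an {\it $r$-message protocol} they alternately send $F_1,\dots,F_r$, and either party may begin. Each message takes values in a finite set of arbitrary size and is a function of the sender's observation, the sender's local randomness, and the earlier messages. We write $F^t=(F_1,\dots,F_t)$ and $\bF=F^r$. We use the notion of a secret key from \cite{HTW}.

\begin{definition}\label{d:key}
An RV $K$ with finite range $\cK$ is an {\it $(\ep,\delta)$-secret key} ($(\ep,\delta)$-SK) for a protocol if some functions $K_x$ of $(X^n,R_x,\bF)$ and $K_y$ of $(Y^n,R_y,\bF)$ satisfy
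\[
\dP(K_x=K_y=K)\ge1-\ep,\qquad \|\dP_{K\bF Z^n}-\unif\times\dP_{\bF Z^n}\|\le\delta,
\]
where $\unif$ is uniform on $\cK$.
\end{definition}

\begin{definition}\label{d:capacity}
Let $S^{(r)}_{\ep,\delta}(n)$ be the supremum of $\log|\cK|$ over $(\ep,\delta)$-SKs of $r$-message protocols, and let $S_{\ep,\delta}(n)=\sup_rS^{(r)}_{\ep,\delta}(n)$. Define
\[
C_r=\lim_{\ep,\delta\downarrow0}\liminf_{n\to\infty}\frac1nS^{(r)}_{\ep,\delta}(n),\qquad
C=\lim_{\ep,\delta\downarrow0}\liminf_{n\to\infty}\frac1nS_{\ep,\delta}(n).
\]
\end{definition}

\begin{remark}
In \cite{HTW} both parties speak in each round. A protocol with $r$ such rounds is a $2r$-message protocol, so the convention affects only the constants in our results.
\end{remark}

Each of our sources is built from a problem about one pair of symbols.

\begin{definition}\label{d:steering}
A {\it steering problem} of size $m\geq 1$ consists of independent finite-valued RVs $A$ and $B$ and functions $\phi_1,\dots,\phi_m,\psi_1,\dots,\psi_m$ of $(A,B)$ with values in $[-1,1]$. The {\it defect} of a pmf $\mu$ for $(A,B)$ is
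\begin{align}\label{e:defect}
\sD(\mu)=\min\Big\{\sum_{j=1}^m\mu(\phi_j)^2,\ \sum_{j=1}^m\mu(\psi_j)^2\Big\}.
\end{align}
Let $\kappa_r$ be the infimum of $\E\,\sD(\dP_{AB|\Pi})$ over the transcripts $\Pi$ of $r$-message protocols in which the parties observe only $A$ and $B$, respectively, and their local randomness.
\end{definition}

\begin{definition}\label{d:source}
The {\it source of a steering problem} is defined as follows. Let $V,W,G$ be uniform bits, let $J$ be uniform on $\{-1,1\}$, and let $\Theta$ be uniform on $\{0,1,\dots,2m\}$, with $A,B,V,W,G,J,\Theta$ mutually independent. Put
\begin{align}\label{e:lock}
G'=G\oplus VW,
\end{align}
$\bA=(A,V)$, and $\bB=(B,W)$. The parties observe
\[
X=(\b A,G,J),\qquad Y=(\bB,G',J).
\]
For $1\le j\le m$ let $\chi_j=(-1)^V\phi_j(A,B)$ and $\chi_{m+j}=(-1)^W\psi_j(A,B)$. The eavesdropper observes
\[
Z=\begin{cases}(0,\bA,\bB),&\Theta=0,\\ (\Theta,J\,\Xi),&\Theta\ge1,\end{cases}
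\]
where $\Xi\in\{-1,1\}$ is a random sign with $\E[\Xi\mid X,Y,\Theta=\theta]=\chi_\theta$ for $\theta\ge1$.
\end{definition}

Given $(\bA,\bB)$, each of $(G,J)$ and $(G',J)$ is uniform on four values and determines the other. Hence $\dP_{XY}/(\dP_X\dP_Y)=4$ on the support of $\dP_{XY}$, and $I(X\wedge Y)=2$. The parties do not know $\Theta$. The case $\Theta=0$ penalizes encrypted discussion of $(\bA,\bB)$, and the other cases penalize announcing $V$ or $W$ at the wrong posterior.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound on $S^{(r)}_{\ep,\delta}(n)$}\label{s:upper}

\begin{theorem}[{\bf Converse for $r$ messages}]\label{t:converse}
For every $m$ there is a constant $c_m>0$ such that the source of any steering problem of size $m$ satisfies
\[
S^{(r)}_{\ep,\delta}(n)\le n(2-c_m\kappa_r)+4\log\frac{2}{1-\ep-\delta}
\]
for all $n,r\ge1$ and all $\ep,\delta\ge0$ with $\ep+\delta<1$.
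\end{theorem}

We need two lemmas, both proved in the appendix. The first says that a bounded function of $n$ arguments changes little, on average, when one argument is changed. For $\sigma\in\{0,\dots,5\}^n$, let $\sigma^{i\to s}$ be $\sigma$ with its $i$th entry replaced by $s$.

\begin{lemma}[{\bf Averaging}]\label{l:averaging}
Draw $(\rho_1,\dots,\rho_5)$ uniformly from $[0,1/5]^5$. Given it, draw $\sigma_1,\dots,\sigma_n$ IID, each equal to $s$ with probability $\rho_s$ for $1\le s\le5$ and to $0$ otherwise. Let $T$ be independent and uniform on $\{1,\dots,n\}$. Then every $g:\{0,\dots,5\}^n\to[0,\Delta]$ satisfies, for all $s,s'\in\{0,\dots,5\}$,
\[
\E\big[g(\sigma^{T\to s})-g(\sigma^{T\to s'})\big]\le 10\Delta/n .
\]
\end{lemma}

The second lemma compares posteriors under nearby distributions. Let $h(\dP,\dQ)=\|\sqrt\dP-\sqrt\dQ\|_2$ be the Hellinger distance. It is a metric, it does not increase under marginalization, and $h(\dP,\dQ)^2\le D(\dP\|\dQ)$. We also use the elementary inequality
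\begin{align}\label{e:normalize}
\Big\|\frac{x}{\|x\|_2}-\frac{y}{\|y\|_2}\Big\|_2\le\frac{2\|x-y\|_2}{\|x\|_2}
\end{align}
for nonzero vectors $x$ and $y$.

\begin{lemma}[{\bf Stability of posteriors}]\label{l:stability}
Let $f$ map the pmfs of a finite-valued RV $\Omega$ into $[0,1]$, with $|f(\mu)-f(\nu)|\le\sum_\omega|\mu(\omega)-\nu(\omega)|$. For a joint pmf $\dQ$ of $(\Omega,L)$, put $\langle f\rangle_{\dQ}=\big(\E_{\dQ}f(\dQ_{\Omega|L})^2\big)^{1/2}$. Then any two joint pmfs satisfy
\[
|\langle f\rangle_{\dQ}-\langle f\rangle_{\dQ'}|\le5\,h(\dQ,\dQ').
\]
\end{lemma}

{\it Proof of Theorem~\ref{t:converse}.} Fix an $r$-message protocol and an $(\ep,\delta)$-SK $K$. The local randomness of a party only selects one of finitely many deterministic strategies, so we may take it to be finite-valued. Put $\bX=(X^n,R_x)$ and $\bY=(Y^n,R_y)$. Let $\cT_x$ and $\cT_y$ be the sets of times at which the first and the second party speak. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ that depends only on $m$.

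\medskip
{\it Step 1: Conditioning on success.} Let $\gamma=(1-\ep-\delta)/2$ and $d=\log(1/\gamma)$. For each value of $(\bF,Z^n)$, at most $\gamma|\cK|$ keys have conditional probability greater than $1/(\gamma|\cK|)$. By the secrecy condition, $K$ is such a key with probability at most $\gamma+\delta$. Hence the event
\[
\big\{K_x=K_y=K\big\}\cap\Big\{\dP_{K|\bF Z^n}(K\mid\bF,Z^n)\le\frac1{\gamma|\cK|}\Big\}
\]
has probability at least $\gamma$. Let $\tP$ be $\dP$ conditioned on this event. {\it For the rest of the proof, entropies, mutual informations, and expectations are computed under $\tP$ unless stated otherwise.}

We have $D(\tP\|\dP)\le d$, and by the chain rule the same bound holds for every marginal or conditional divergence. Define
\[
\Delta=2n-\log|\cK|+4d .
\]
Our aim is to show that $n\kappa_r\lesssim\Delta$, which is the assertion of the theorem. By the choice of the event,
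\begin{align}
H(K\mid\bF,Z^n)&=\E\log\frac{1}{\dP_{K|\bF Z^n}(K\mid\bF,Z^n)}-D\big(\tP_{K|\bF Z^n}\|\dP_{K|\bF Z^n}\mid\tP_{\bF Z^n}\big)\nonumber\\
&\ge\log|\cK|-2d=2n-\Delta+2d.\label{e:key_entropy}
\end{align}

Each message is a function of the earlier messages and of $\bX$ or $\bY$. Under $\tP$, the key $K$ is a function of $(\bX,\bF)$ and also of $(\bY,\bF)$. The chain rule therefore gives, for any RV $O$,
\begin{align}
I(\bX\wedge\bY\mid O)={}&\sum_{t\in\cT_x}I(F_t\wedge\bY\mid F^{t-1},O)+\sum_{t\in\cT_y}I(F_t\wedge\bX\mid F^{t-1},O)\nonumber\\
&+I(\bX\wedge\bY\mid\bF,K,O)+H(K\mid\bF,O).\label{e:chain}
\end{align}
Moreover,
\begin{align}\label{e:mi_bound}
I(\bX\wedge\bY\mid O)\le D\big(\tP_{\bX\bY|O}\|\dP_{\bX|O}\dP_{\bY|O}\mid\tP_O\big)
\le d+\E\log\frac{\dP_{\bX\bY|O}}{\dP_{\bX|O}\dP_{\bY|O}}.
\end{align}

\medskip
{\it Step 2: Six bounded functions.} For each coordinate $i$ we define six views $O_i^0,\dots,O_i^5$. The view $O_i^0$ is empty. For $s\ge1$, the view $O_i^s$ contains $\Theta_i$ and, only when $\Theta_i=0$, the following further data:
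\begin{center}
\begin{tabular}{c|ccccc}
$s$&1&2&3&4&5\\\hline
further data&none&$\bA_i$&$\bB_i$&$(\bA_i,\bB_i)$&$(X_i,Y_i)$
\end{tabular}
\end{center}
For a pattern $\sigma\in\{0,\dots,5\}^n$, let $O^\sigma=(O_1^{\sigma_1},\dots,O_n^{\sigma_n})$. Let $N_\sigma$ be the number of $i$ with $\sigma_i=5$ and $\Theta_i=0$.

Given $Z^n$, the RV $O^\sigma$ takes at most $4^{N_\sigma}$ values. Hence
\begin{align}\label{e:view_lower}
H(K\mid\bF,O^\sigma)\ge H(K\mid\bF,Z^n,O^\sigma)\ge H(K\mid\bF,Z^n)-2\,\E N_\sigma .
\end{align}
Under $\dP$, the coordinates remain independent given $O^\sigma$, and so do $\bA_i$ and $\bB_i$. A coordinate contributes a factor $1$ to the ratio in \eqref{e:mi_bound} if it is fully revealed and a factor $4$ otherwise. Hence
\begin{align}\label{e:view_upper}
I(\bX\wedge\bY\mid O^\sigma)\le2n-2\,\E N_\sigma+d .
\end{align}
Now define
\begin{align*}
g_1(\sigma)&=\sum_{t\in\cT_x}I(F_t\wedge\bY\mid F^{t-1},O^\sigma),&
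g_2(\sigma)&=\sum_{t\in\cT_y}I(F_t\wedge\bX\mid F^{t-1},O^\sigma),\\
g_3(\sigma)&=I(\bX\wedge\bY\mid\bF,K,O^\sigma),&
g_4(\sigma)&=2n-2\,\E N_\sigma+d-H(K\mid\bF,O^\sigma),\\
g_5(\sigma)&=D\big(\tP_{O^\sigma}\|\dP_{O^\sigma}\big),&
g_6(\sigma)&=D\big(\tP_{\bX\bY Z_\sigma}\|\dP_{\bX\bY Z_\sigma}\big),
\end{align*}
where $Z_\sigma=(Z_i:\sigma_i\ne0)$. By \eqref{e:chain} and \eqref{e:view_upper} we have $0\le g_1+g_2+g_3\le g_4$. By \eqref{e:key_entropy} and \eqref{e:view_lower} we have $g_4\le\Delta-d$. In particular $d\le\Delta$, and so all six functions take values in $[0,\Delta]$.

\medskip
{\it Step 3: Passing to one coordinate.} Draw $\sigma$ and $T$ as in Lemma~\ref{l:averaging}, independently of everything else. Symbols without an index, such as $X,Y,Z,\Theta,\bA,\bB,J$, now refer to coordinate $T$. Put
\[
U=\big(T,\ \sigma^{T\to0},\ O^{\sigma^{T\to0}}\big),\qquad L=(\bF,U),\qquad \eta=10\Delta/n .
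\]
Let $\lambda_\theta=\tP(\Theta=\theta)$, let $\tP^\theta$ be $\tP$ conditioned on $\Theta=\theta$, and let $I_\theta$ and $H_\theta$ denote quantities computed under $\tP^\theta$. We claim that
\begin{align}
\lambda_0\sum_{t\in\cT_x}I_0(F_t\wedge\bB\mid\bA,F^{t-1},U)&\le\eta,\label{e:s1}\\
\lambda_0\sum_{t\in\cT_y}I_0(F_t\wedge\bA\mid\bB,F^{t-1},U)&\le\eta,\label{e:s2}\\
\lambda_0\,I_0(X\wedge Y\mid L,K)&\le\eta,\label{e:s3}\\
\lambda_0\,I_0(K\wedge\bA,\bB\mid L)&\le\eta,\label{e:s4}\\
\lambda_0\,D\big(\tP^0_{\bA\bB|U}\|\dP_{\bA}\dP_{\bB}\mid\tP^0_U\big)&\le\eta,\label{e:s5}\\
D\big(\tP_{Z|XYLK}\|\dP_{Z|XY}\mid\tP_{XYLK}\big)&\le\eta.\label{e:s6}
\end{align}
These follow from Lemma~\ref{l:averaging} applied to $g_1,\dots,g_6$ with $(s,s')$ equal to $(2,4)$, $(3,4)$, $(1,5)$, $(4,1)$, $(4,1)$, and $(1,0)$, respectively.

Indeed, in the first five cases the two views coincide unless $\Theta=0$. Since $\bB$ is a function of $(\bY,T)$,
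\[
I_0(F_t\wedge\bY\mid F^{t-1},U,\bA)-I_0(F_t\wedge\bY\mid F^{t-1},U,\bA,\bB)=I_0(F_t\wedge\bB\mid\bA,F^{t-1},U).
\]
This gives \eqref{e:s1}, and \eqref{e:s2} is symmetric. For \eqref{e:s3}, note that
\begin{align*}
I_0(\bX\wedge\bY\mid L,K)-I_0(\bX\wedge\bY\mid L,K,X,Y)
&=I_0(X\wedge\bY\mid L,K)+I_0(\bX\wedge Y\mid L,K,X)\\
&\ge I_0(X\wedge Y\mid L,K).
\end{align*}
For $g_4$ and $g_5$, the chain rule shows that the mean differences equal the left sides of \eqref{e:s4} and \eqref{e:s5}. For $g_6$, the mean difference is the divergence from $\dP_{Z|XY}$ of the conditional pmf of $Z$ given $(T,\sigma^{T\to0},\bX,\bY,Z_{\sigma^{T\to0}})$. These RVs determine $(X,Y,L,K)$, so \eqref{e:s6} follows by the convexity of divergence.

\medskip
{\it Step 4: The sign $J$ stays hidden.} Let $O^*$ be the view for the pattern $(5,\dots,5)$, and let $N^*$ be the number of $i$ with $\Theta_i=0$. Apply \eqref{e:chain} and \eqref{e:mi_bound} with $O=(O^*,J^n)$. The ratio in \eqref{e:mi_bound} is now $2^{n-N^*}$, so $H(K\mid\bF,O^*,J^n)\le n-\E N^*+d$. Together with \eqref{e:view_lower}, this gives
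\[
H(K\mid\bF,Z^n)\le2\,\E N^*+H(J^n\mid\bF,Z^n,O^*)+n-\E N^*+d .
\]
By \eqref{e:key_entropy},
\[
H(J^n\mid\bF,Z^n,O^*)\ge n-\E N^*-\Delta=n\sum_{\theta\ge1}\lambda_\theta-\Delta .
\]
On the other hand, $O^*$ determines every $O^\sigma$, and it determines $J_i$ when $\Theta_i=0$. By subadditivity, the left side is therefore at most $n\sum_{\theta\ge1}\lambda_\theta H_\theta(J\mid L,Z)$. We conclude that
\begin{align}\label{e:s7}
\sum_{\theta\ge1}\lambda_\theta\big[1-H_\theta(J\mid L,Z)\big]\le\eta .
\end{align}

\medskip
{\it Step 5: A protocol for one observation.} It remains to deduce $\kappa_r\lesssim\eta$ from \eqref{e:s1}--\eqref{e:s7}. Let $\lambda=1/(2m+1)$. Since $\kappa_r\le m$, we may assume that $\eta\le\lambda/4$.

From now on, regard $\tP$ as the pmf of $(X,Y,Z,L,K)$. Let $\hP=\tP_{XYLK}\dP_{Z|XY}$, and let $\hP^\theta$ be $\hP$ conditioned on $\Theta=\theta$. Under $\hP$, the RV $\Theta$ is uniform and independent of $(X,Y,L,K)$. By \eqref{e:s6}, $h(\tP,\hP)\le\sqrt\eta$. Restricting the vectors $\sqrt{\tP}$ and $\sqrt{\hP}$ to $\{\Theta=\theta\}$ and using \eqref{e:normalize}, we get
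\begin{align}\label{e:types}
\lambda_\theta\ge\lambda/4,\qquad h(\tP^\theta,\hP^\theta)\lesssim\sqrt\eta,\qquad0\le\theta\le2m .
\end{align}

Define a pmf of $(\bA,\bB,L)$ by
\[
\dQ=\tP^0_U\,\dP_{\bA}\,\dP_{\bB}\prod_{t\in\cT_x}\tP^0_{F_t|\bA F^{t-1}U}\prod_{t\in\cT_y}\tP^0_{F_t|\bB F^{t-1}U},
\]
choosing undefined conditional pmfs arbitrarily. Under $\dQ$, for each value of $U$, the RV $\bF$ is the transcript of an $r$-message protocol for the steering problem, with $V$ and $W$ as part of the local randomness. Therefore
\begin{align}\label{e:kappa_Q}
\kappa_r\le\E_{\dQ}\,\sD(\dQ_{AB|L}).
\end{align}
By the chain rule, $\lambda_0D(\tP^0_{\bA\bB L}\|\dQ)$ is the sum of the left sides of \eqref{e:s1}, \eqref{e:s2}, and \eqref{e:s5}. Since $\hP^0_{\bA\bB L}=\tP_{\bA\bB L}$, it follows from \eqref{e:types} that
\begin{align}\label{e:close}
h(\tP^0_{\bA\bB L},\dQ)\lesssim\sqrt\eta,\qquad h(\tP_{\bA\bB L},\dQ)\lesssim\sqrt\eta .
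\end{align}

For a pmf $\mu$ of $(\bA,\bB)$, let $\alpha(\mu)=\min_v\mu(V=v)$ and $\beta(\mu)=\min_w\mu(W=w)$, and put
\[
f_0(\mu)=\min\{\alpha(\mu),\beta(\mu)\},\qquad f_\theta(\mu)=|\mu(\chi_\theta)|,\quad1\le\theta\le2m .
\]
These functions satisfy the hypothesis of Lemma~\ref{l:stability}. We show that
\begin{align}\label{e:claim}
\langle f_\theta\rangle_{\dQ}\lesssim\sqrt\eta,\qquad0\le\theta\le2m .
\end{align}

First let $\theta\ge1$, and work under $\tP^\theta$. The sign $\Xi$ is the product of $J$ and a sign contained in $Z$. By the inequalities of Jensen and Pinsker, and by \eqref{e:s7} and \eqref{e:types},
\[
\E\big(\E[\Xi\mid L]\big)^2\le\E\big(\E[J\mid L,Z]\big)^2\le2\big[1-H_\theta(J\mid L,Z)\big]\lesssim\eta .
\]
By \eqref{e:types} and Lemma~\ref{l:stability} with $\Omega=\Xi$, the bound $\E(\E[\Xi\mid L])^2\lesssim\eta$ also holds under $\hP^\theta$. Under $\hP^\theta$ we have $\E[\Xi\mid L]=\E[\chi_\theta\mid L]$, and $(\bA,\bB,L)$ has the pmf $\tP_{\bA\bB L}$. Now \eqref{e:close} and Lemma~\ref{l:stability} give \eqref{e:claim}.

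Next let $\theta=0$. Fix a value of $(L,K)$, and let $\mu$ be the conditional pmf of $(X,Y)$ under $\tP^0$. We claim that \eqref{e:lock} fails with probability at least $\alpha(\mu)\beta(\mu)$ under $\mu_X\times\mu_Y$. We may assume that this product is positive. Draw independent bits $G_0,G_1,G'_0,G'_1$ with $G_v\sim\mu_{G|V=v}$ and $G'_w\sim\mu_{G'|W=w}$. The four equations $G_v\oplus G'_w=vw$ cannot all hold, as one sees by adding them. Their failure probabilities therefore sum to at least $1$. Each pair $(v,w)$ has probability at least $\alpha(\mu)\beta(\mu)$ under $\mu_X\times\mu_Y$, which proves the claim.

Since \eqref{e:lock} always holds under $\mu$,
\[
D(\mu\|\mu_X\times\mu_Y)\ge-\log\big(1-\alpha(\mu)\beta(\mu)\big)\ge f_0(\mu)^2 .
\]
By \eqref{e:s3}, the mean of $f_0^2$ over the posteriors given $(L,K)$ is $\lesssim\eta$. By \eqref{e:s4}, the pmfs $\tP^0_{\bA\bB LK}$ and $\tP^0_{\bA\bB|L}\tP^0_{LK}$ are at Hellinger distance $\lesssim\sqrt\eta$. Lemma~\ref{l:stability} thus gives the same bound for the posteriors given $L$ alone. Another application of the lemma, with \eqref{e:close}, completes the proof of \eqref{e:claim}.

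Finally, let $\mu$ be any pmf of $(\bA,\bB)$. Comparing $(-1)^V$ with its more likely value shows that $|\mu(\phi_j)|\le f_j(\mu)+2\alpha(\mu)$. Likewise, $|\mu(\psi_j)|\le f_{m+j}(\mu)+2\beta(\mu)$. Hence
\[
\sD(\mu_{AB})\le2\sum_{\theta=1}^{2m}f_\theta(\mu)^2+8m\,f_0(\mu)^2 .
\]
With \eqref{e:kappa_Q} and \eqref{e:claim}, this yields $\kappa_r\lesssim\eta=10\Delta/n$. \qed

\begin{remark}
Bounds \eqref{e:s1} and \eqref{e:s2} control sums over all the messages, and this is why $c_m$ does not depend on $r$. They come from changing different views, which is the reason for varying the frequencies of the views independently in Lemma~\ref{l:averaging}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The secret key agreement protocol}\label{s:protocol}

The protocol treats the observations separately. It steers each posterior toward the target and then opens the lock in the cheaper of the two possible ways. Only the final hashing acts on the whole block.

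\subsection{Formal description of the protocol}

Fix an $r$-message protocol for the steering problem, with $r\ge1$, and a $2$-universal family $\{e_s\}$ of maps into $\cK$. The latter means that two distinct inputs collide with probability at most $1/|\cK|$ when the seed $s$ is uniform.

\begin{protocol}[{\bf Steer, unlock, and hash}]\label{p:main}\hfill
\begin{enumerate}
\item The parties run the steering protocol on all the pairs $(A_i,B_i)$ in parallel, with independent local randomness. Let $\Pi_i$ be the $i$th transcript and $\mu_i$ the posterior of $(A_i,B_i)$ given $\Pi_i$.
\item If the first sum in \eqref{e:defect} attains $\sD(\mu_i)$, the first party announces $V_i$, and both set $G_i^*=G_i$. Otherwise the second party announces $W_i$, and both set $G_i^*=G_i'$.
\item A uniform seed $s$ is announced, and both parties output $K=e_s\big((G_i^*,J_i)_{i=1}^n\big)$.
\end{enumerate}
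\end{protocol}

By \eqref{e:lock}, both parties can compute $G_i^*$, so they always agree. The sender of the $r$th message knows all the $\Pi_i$ and can append its announcements to that message. The other party's announcements and the seed form one more message.

\subsection{Performance analysis of the protocol}

We use the collision form of the leftover hash lemma (\cite{BBCM95}; see \cite[Appendix B]{HTW} for this version). If the seed $s$ is independent of finite-valued RVs $(M,E)$, then
\begin{align}\label{e:hash}
\|\dP_{e_s(M)\,E\,s}-\unif\times\dP_{E\,s}\|\le\frac12\Big(|\cK|\;\E\sum_a\dP_{M|E}(a\mid E)^2\Big)^{1/2}.
\end{align}

\begin{theorem}[{\bf Achievability}]\label{t:achievability}
The source of any steering problem satisfies, for all $n,r\ge1$ and $0<\delta<1$,
\[
S^{(r+1)}_{0,\delta}(n)\ge n\Big(2-\frac{\kappa_r}2\Big)-2\log\frac1\delta .
\]
\end{theorem}

{\it Proof.} Choose a steering protocol whose mean defect $\bar\kappa$ is at most $\kappa_r+1/n$. Consider one coordinate. Let $\Gamma$ consist of its transcript and the announced bit, let $\mu$ be its posterior, and put $b_\theta=\E[\chi_\theta\mid\Gamma]$ for $\theta\ge1$ and $b_0=0$. If $V$ is announced, then $b_j=(-1)^V\mu(\phi_j)$ for $1\le j\le m$, and $b_{m+j}=0$ because $W$ is still uniform and independent of the rest. The other case is symmetric. In both cases $\sum_\theta b_\theta^2=\sD(\mu)$.

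The bit $G^*$ is uniform and independent of $(J,\Gamma,Z)$. Given $(\Gamma,Z)$, the sign $J$ has mean $\pm b_\Theta$. So the conditional collision probability of $(G^*,J)$ is $(1+b_\Theta^2)/4$, whose mean is at most $(1+\bar\kappa/3)/4$.

The coordinates are independent. By \eqref{e:hash}, the secrecy parameter of Protocol~\ref{p:main} is at most $\frac12\big(|\cK|\,4^{-n}(1+\bar\kappa/3)^n\big)^{1/2}$. Since $\log(1+\bar\kappa/3)\le\bar\kappa/2$, this is at most $\delta$ when
\[
\log|\cK|=\big\lfloor2n-n\bar\kappa/2-2\log(1/\delta)+2\big\rfloor .
\]
This integer exceeds the claimed bound. If it is negative, there is nothing to prove. \qed

\medskip
Theorems~\ref{t:converse} and~\ref{t:achievability} together give the reduction announced in the introduction.

\begin{corollary}\label{c:reduction}
For the source of a steering problem of size $m$ and every $r\ge2$,
\[
c_m\kappa_r\le2-C_r\le\kappa_{r-1}/2 .
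\]
Moreover, $C=2$ if and only if $\kappa_r\to0$, and $C_r=2$ for some $r$ if and only if $\kappa_r=0$ for some $r$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A source whose capacity needs infinitely many messages}\label{s:capacity}

By Corollary~\ref{c:reduction}, we want a target that can be approached but never reached.

\begin{example}\label{x:main}
Let $A$ and $B$ take the values $0,1,2$ with probabilities $\frac12,\frac14,\frac14$. Let $m=2$, and put
\[
\phi_1(a,b)=\tfrac12\big(\ind\{b\ge1\}-2\cdot\ind\{a\ge1\}+\ind\{a=2\}\big),\qquad
\phi_2(a,b)=\ind\{a=2,\ b\ne2\},
\]
and $\psi_j(a,b)=\phi_j(b,a)$. The source of this problem has $24$ symbols for each party and $36+8=44$ for the eavesdropper.
\end{example}

The probability of a partial transcript given $(A,B)$ is a function of $A$ times a function of $B$, and each message changes only the sender's factor. So the posterior $\mu$ of $(A,B)$ is always a product pmf, and a message does not change the listener's marginal. We describe $\mu$ by
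\[
p=\mu(A\ge1),\quad u=\mu(A=2),\quad q=\mu(B\ge1),\quad v=\mu(B=2).
\]
Then $u\le p$, $v\le q$, and
\begin{align}\label{e:means}
\mu(\phi_1)=\tfrac12(q-2p+u),\qquad\mu(\phi_2)=u(1-v).
\end{align}
Initially $p=q=\frac12$ and $u=v=\frac14$.

\begin{lemma}\label{l:kappa}
In Example~\ref{x:main}, $\kappa_r\ge10^{-8}r^{-4}$ for $r\ge1$, and $\kappa_r\le2(r-1)^{-4}$ for $r\ge2$.
\end{lemma}

{\it Proof.} We begin with the upper bound. Say that a party is {\it at level $s$} if its posterior marginal is $\nu_s=(1-s,\,s-s^2,\,s^2)$. Both parties start at level $\frac12$. For $\frac12\le s\le s'\le1$, direct substitution gives
\begin{align}\label{e:split}
\nu_s=\omega\,\nu_{s'}+(1-\omega)\,(1-\bar p,\,\bar p,\,0),\qquad\omega=\frac{s^2}{s'^2},\quad\bar p=\frac1{1/s+1/s'} .
\end{align}
A party at level $s$ who holds the symbol $a$ can say ``continue'' with probability $\omega\nu_{s'}(a)/\nu_s(a)$ and ``stop'' otherwise. After ``continue'' it is at level $s'$. After ``stop'' its marginal is $(1-\bar p,\bar p,0)$.

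Let $k=r-1$. Define $x(\tau)=\frac32+\frac12\cos(\pi\tau/k)$ on $[0,k]$, with $x(\tau)=2$ for $\tau\le0$ and $x(\tau)=1$ for $\tau\ge k$. Put $s_t=1/x(t)$. At time $t=1,\dots,k+1$, the speaker uses \eqref{e:split} to move from level $s_{t-2}$ to level $s_t$, while the listener is at level $s_{t-1}$. Once a party has stopped, all later messages are empty.

If nobody stops, then $p=q=u=v=1$, and the defect is $0$ by \eqref{e:means}. If the first party stops at time $t$, then $u=0$ and
\[
|q-2p|=\Big|\frac1{x(t-1)}-\frac2{x(t-2)+x(t)}\Big|\le\frac12\big|x(t-2)-2x(t-1)+x(t)\big|\le\frac{\pi^2}{4k^2}.
\]
Here we used that $x\ge1$ and that $x'$ is Lipschitz with constant $\pi^2/(2k^2)$. The defect is then at most $\pi^4/(64k^4)\le2k^{-4}$. A stop by the second party is symmetric. This proves the upper bound.

For the lower bound, define
\[
\Psi(p,q)=\max(p,q)^3\big(\max(p,q)-2\min(p,q)\big),\qquad\Phi(\mu)=\Psi(p,q)+uv .
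\]
The initial value of $\Phi$ is $-\frac1{16}+\frac1{16}=0$. Writing $y_+=\max(y,0)$, we have
\begin{align}\label{e:Psi}
\Psi(p,q)=q^3(q-2p)+(p+q)(p-q)_+^3,\qquad\frac{\partial^2\Psi}{\partial p^2}=12\,p\,(p-q)_+ .
\end{align}

We first show that $\Phi$ is small when the defect is small. Let $\xi=\sqrt{\sD(\mu)}$ and $M=\max\{p,q,\frac12\}$. We claim that
\begin{align}\label{e:terminal}
\Phi(\mu)\le9\xi,\qquad uv\le\ind\{M>\tfrac34\}+4\xi .
\end{align}
By symmetry, assume that the first sum attains the minimum in \eqref{e:defect}. Then $|q-2p+u|\le2\xi$ and $u(1-v)\le\xi$. Since $u\le p$, we also have $p-q\le2\xi$. By \eqref{e:Psi}, $\Psi\le6\xi-q^3u$. Therefore
\[
\Phi\le6\xi+u(1-v^3)\le6\xi+3u(1-v)\le9\xi .
\]
If $M\le\frac34$, then $v\le\frac34$, and so $uv\le4u(1-v)\le4\xi$. This proves \eqref{e:terminal}.

Next we show that every increase of $M$ raises the mean of $\Phi$. Take any $r$-message protocol, and let a subscript $t$ denote a value after $t$ messages. Suppose that the first party sends message $t$. Then $(q,v)$ does not change, and $(p_t,u_t)$ has conditional mean $(p_{t-1},u_{t-1})$. Thus the mean of $uv$ does not change, and Taylor's formula with \eqref{e:Psi} gives
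\[
\E[\Phi_t-\Phi_{t-1}]=\E\int_{p_{t-1}}^{p_t}(p_t-s)\,12s\,(s-q_{t-1})_+\,ds .
\]
The integral is nonnegative, also when $p_t<p_{t-1}$. If $M_t>M_{t-1}$, then $p_t=M_t$, and the integral is at least
\[
\int_{M_{t-1}}^{M_t}(M_t-s)\,6\,(s-M_{t-1})\,ds=(M_t-M_{t-1})^3 .
\]
The same bound holds when the second party speaks. Summing over $t$ and using the convexity of the cube,
\[
\E\Phi_r\ge\E\sum_{t=1}^r(M_t-M_{t-1})_+^3\ge\frac{\E(M_r-\frac12)^3}{r^2}\ge\frac{\dP(M_r>\frac34)}{64r^2}.
\]
Combining this with \eqref{e:terminal} gives
\[
\frac1{16}=\E[u_rv_r]\le\dP(M_r>\tfrac34)+4\,\E\xi_r\le(576r^2+4)\,\E\xi_r\le580r^2\,\E\xi_r .
\]
Hence the mean defect is at least $(\E\xi_r)^2\ge(9280r^2)^{-2}\ge10^{-8}r^{-4}$. \qed

\begin{theorem}[{\bf No finite number of messages attains capacity}]\label{t:main}
There is an absolute constant $c>0$ such that the source of Example~\ref{x:main} satisfies, for all $n\ge1$, $\ep\ge0$, and $\delta>0$ with $\ep+\delta<1$,
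\begin{align}
S^{(r)}_{\ep,\delta}(n)&\le2n-\frac{c\,n}{r^4}+4\log\frac2{1-\ep-\delta},&&r\ge1,\label{e:main_upper}\\
S^{(r)}_{\ep,\delta}(n)&\ge2n-\frac n{(r-2)^4}-2\log\frac1\delta,&&r\ge3.\label{e:main_lower}
\end{align}
Consequently $C=2$, $C_r<C$ for every $r$, and $C-C_r=\Theta(r^{-4})$.
\end{theorem}

{\it Proof.} Insert the bounds of Lemma~\ref{l:kappa} into Theorems~\ref{t:converse} and~\ref{t:achievability}, and take $c=10^{-8}c_2$. The statements about $C$ and $C_r$ follow from Definition~\ref{d:capacity}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interaction needed at finite block length}\label{s:finite}

The additive terms in Theorem~\ref{t:main} depend on neither $n$ nor $r$. We may therefore let $r$ grow with $n$ and read off the amount of interaction required for any accuracy.

\begin{corollary}\label{c:finite}
Consider the source of Example~\ref{x:main}. Fix $\ep\ge0$ and $\delta>0$ with $\ep+\delta<1$, and let
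\[
\ell_0=4\max\Big\{\log\frac1\delta,\ \log\frac2{1-\ep-\delta}\Big\}.
\]
Then $|S_{\ep,\delta}(n)-2n|\le\ell_0$. For $\ell_0\le\ell\le n$, the least $r$ with $S^{(r)}_{\ep,\delta}(n)\ge2n-\ell$ is $\Theta\big((n/\ell)^{1/4}\big)$, with absolute implied constants.
\end{corollary}

{\it Proof.} The first claim follows from Theorem~\ref{t:main} on taking the supremum over $r$. If $S^{(r)}_{\ep,\delta}(n)\ge2n-\ell$, then \eqref{e:main_upper} gives $cn/r^4\le\ell+\ell_0\le2\ell$. Conversely, for $r=2+\lceil(2n/\ell)^{1/4}\rceil$, each of the two losses in \eqref{e:main_lower} is at most $\ell/2$. \qed

\begin{remark}
For a finite Markov source, one message comes within $O(\sqrt n)$ bits of $nC$ \cite{HTW}. For the source of Example~\ref{x:main}, the same accuracy takes $\Theta(n^{1/8})$ messages, and coming within a constant number of bits takes $\Theta(n^{1/4})$. With $n^a$ messages, where $0<a<1/8$, the second term of the key length is of order $n^{1-4a}$, which is larger than $\sqrt n$.
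\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion: How much interaction is enough?}\label{s:discussion}

Two messages always suffice for a positive key rate when one is possible at all \cite{OrlWig93}. Theorem~\ref{t:main} shows that for the optimal rate no number is enough, even if it may depend on the source. It follows that a general capacity formula cannot be the rate of a coding scheme with finitely many messages. This applies, for instance, to the scheme of \cite{GohAna10} with any fixed number of auxiliary RVs, even when that scheme is run on blocks of arbitrary length.

Our converse covers the sources of Definition~\ref{d:source}. It uses the fact that the eavesdropper sometimes sees $(\bA,\bB)$, and it is not a bound for arbitrary sources. It also determines the loss only up to a constant factor, and we do not know whether $r^4(C-C_r)$ converges for our example. Finally, the example was designed for the purpose. We do not know whether infinitely many messages are needed for familiar sources, such as binary symmetric observations with an erasure eavesdropper \cite{GGK20}, or whether $C_r$ can approach $C$ more slowly than every power of $1/r$ for a finite source.

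%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\subsection{Proof of Lemma~\ref{l:averaging}}

Let $\bar g(\rho)=\E[g(\sigma)\mid\rho]$. This is a polynomial in $\rho$, with values in $[0,\Delta]$ on the cube. Differentiating the product pmf of $\sigma$ one factor at a time gives, for $1\le s\le5$,
\[
\frac{\partial\bar g}{\partial\rho_s}=\sum_{i=1}^n\E\big[g(\sigma^{i\to s})-g(\sigma^{i\to0})\mid\rho\big].
\]
The average of the left side over $\rho_s\in[0,1/5]$ is $5$ times a difference of two values of $\bar g$. Averaging over the other entries of $\rho$ as well, we get
\[
\big|\E[g(\sigma^{T\to s})-g(\sigma^{T\to0})]\big|\le5\Delta/n .
\]
The same bound is trivial for $s=0$. The lemma follows by applying it to $s$ and to $s'$. \qed

\subsection{Proof of Lemma~\ref{l:stability}}

For a nonzero vector $x$ with nonnegative entries, let $\hat x=x/\|x\|_2$, and let $\hat x^2$ be the pmf obtained by squaring the entries of $\hat x$. Put $N(x)=\|x\|_2\,f(\hat x^2)$ and $N(0)=0$. For nonzero $x$ and $y$, the Cauchy--Schwarz inequality and \eqref{e:normalize} give
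\[
|f(\hat x^2)-f(\hat y^2)|\le\|\hat x+\hat y\|_2\,\|\hat x-\hat y\|_2\le\frac{4\|x-y\|_2}{\|x\|_2}.
\]
Since $0\le f\le1$,
\[
|N(x)-N(y)|\le\|x\|_2\,|f(\hat x^2)-f(\hat y^2)|+\big|\|x\|_2-\|y\|_2\big|\le5\|x-y\|_2 .
\]
The resulting bound $|N(x)-N(y)|\le5\|x-y\|_2$ also holds if $x$ or $y$ is zero.

Now put $x_l=\sqrt{\dQ(\cdot,l)}$ and $y_l=\sqrt{\dQ'(\cdot,l)}$. Then $\langle f\rangle_{\dQ}^2=\sum_lN(x_l)^2$ and $\langle f\rangle_{\dQ'}^2=\sum_lN(y_l)^2$. By the triangle inequality in $\ell_2$,
\[
|\langle f\rangle_{\dQ}-\langle f\rangle_{\dQ'}|\le5\Big(\sum_l\|x_l-y_l\|_2^2\Big)^{1/2}=5\,h(\dQ,\dQ').
\]
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Ahl82} R.~Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~7, 1982.

\bibitem{AhlCsi93} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography---Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, 1993.

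\bibitem{AumHar86} R.~J. Aumann and S.~Hart, ``Bi-convexity and bi-martingales,'' \emph{Israel J. Math.}, vol.~54, 1986.

\bibitem{BGGS19} M.~Bafna, B.~Ghazi, N.~Golowich, and M.~Sudan, ``Communication-rounds tradeoffs for common randomness and secret key generation,'' in \emph{Proc. SODA}, 2019. arXiv:1808.08907.

\bibitem{BBCM95} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, 1995.

\bibitem{BGPW13} M.~Braverman, A.~Garg, D.~Pankratov, and O.~Weinstein, ``From information to exact communication,'' in \emph{Proc. STOC}, 2013.

\bibitem{CFH15} E.~Chitambar, B.~Fortescue, and M.-H. Hsieh, ``Distributions attaining secret key at a rate of the conditional mutual information,'' in \emph{Proc. CRYPTO}, 2015. arXiv:1502.04430.

\bibitem{ChiHsi17} E.~Chitambar and M.-H. Hsieh, ``Round complexity in the local transformations of quantum and classical states,'' \emph{Nature Commun.}, vol.~8, art.~2086, 2017.

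\bibitem{Due81} G.~Dueck, ``The strong converse to the coding theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~6, 1981.

\bibitem{GohAna10} A.~A. Gohari and V.~Anantharam, ``Information-theoretic key agreement of multiple terminals---Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~8, 2010.

\bibitem{GGK20} A.~Gohari, O.~G\"unl\"u, and G.~Kramer, ``Coding for positive rate in the source model key agreement problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~10, 2020. arXiv:1709.05174.

\bibitem{GolSud20} N.~Golowich and M.~Sudan, ``Round complexity of common randomness generation: The amortized setting,'' in \emph{Proc. SODA}, 2020. arXiv:1909.00323.

\bibitem{HTW} M.~Hayashi, H.~Tyagi, and S.~Watanabe, ``Secret key agreement: General capacity and second-order asymptotics,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016. arXiv:1411.0735.

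\bibitem{MaIsh13} N.~Ma and P.~Ishwar, ``The infinite-message limit of two-terminal interactive source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013.

\bibitem{Mau93} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.

\bibitem{Mon08} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{OrlWig93} A.~Orlitsky and A.~Wigderson, ``Secrecy enhancement via public discussion,'' in \emph{Proc. IEEE ISIT}, 1993.

\bibitem{PopRoh94} S.~Popescu and D.~Rohrlich, ``Quantum nonlocality as an axiom,'' \emph{Found. Phys.}, vol.~24, no.~3, 1994.

\bibitem{STW20} M.~Sudan, H.~Tyagi, and S.~Watanabe, ``Communication for generating correlation: A unifying survey,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~1, 2020. arXiv:1904.09563.

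\bibitem{TyaWat20} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020.

\end{thebibliography}

\end{document}
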